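\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\na}[1]{\mathit{#1}}
\newcommand{\dash}{\mbox{-}}
\newcommand{\ACA}{\na{ACA_0}}
\newcommand{\AF}{\na{AF^i}}
\newcommand{\MI}{\Sigma^1_1\dash\na{MI_0}}
\newcommand{\SR}{\na{SR_0}}
\newcommand{\MID}{\na{MID}}
\newcommand{\Tr}{\na{T_0^i}\mathord{\upharpoonright}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\Rf}{\mathrm{Ref}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\st}{\; | \;}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}

\title[Accessibility and monotone induction]{Accessibility and
  $\Sigma^1_1$ monotone induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

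\begin{abstract}
  We reduce the classical theory of $\Sigma^1_1$ monotone inductive
  definitions, and with it the determinacy of $\Sigma^0_2$ games, to an
  intuitionistic theory of accessible parts and their alternating fixed
  points. The two theories have the same $\Pi_2$ consequences, and all
  of these are provable in Feferman's intuitionistic explicit
  mathematics with the non-uniform principle $\MID$.
\end{abstract}

\maketitle


\section{Introduction}
\label{introduction:section}

Given a binary relation $\prec$, call a set \emph{progressive} if it
contains every element all of whose $\prec$-predecessors it contains. The
smallest progressive set is the \emph{accessible part} of $\prec$. From a
constructive standpoint this is the most transparent kind of inductive
definition, since there is only one way for an element to enter the set.
Nonetheless, the classical theory $\na{ID_1}$ of arbitrary positive
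arithmetic inductive definitions can be reduced to an intuitionistic
theory of accessible parts, and the same holds for its iterates. This can
be shown by ordinal analysis, by a forcing argument due to Buchholz (see
\cite{bfps} for both), or by the functional interpretation of Avigad and
Towsner \cite{avigad:towsner}.

Inductive definitions become much stronger when the monotone operator is
allowed to be $\Sigma^1_1$. Positive arithmetic inductions close by the
first nonrecursive ordinal. The closure ordinals of $\Sigma^1_1$ monotone
inductions reach up to the first $\Sigma^1_1$-reflecting ordinal
\cite{grilliot,richter:aczel}, which lies above the first recursively
Mahlo ordinal, and above the first $\Pi_n$-reflecting ordinal for every
$n$. Tanaka \cite{tanaka:89,tanaka:91} has shown that the associated
subsystem $\MI$ of second-order arithmetic proves Silver's theorem that
analytic sets are Ramsey, and is equivalent to the determinacy of
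$\Sigma^0_2$ games.

A constructive setting for general monotone inductions was proposed by
Feferman \cite{feferman:82}. His theory $\na{T_0}$ of explicit mathematics
has an operation that forms accessible parts, and he asked what is gained
by adding the principle $\MID$ that every monotone operation on classes
has a least fixed point. With classical logic, Rathjen \cite{rathjen:96}
and Gla\ss, Rathjen, and Schl\"uter \cite{grs} showed that $\MID$ leads to
the strength of parameter-free $\Pi^1_2$ comprehension. With
intuitionistic logic, Tupailo \cite{tupailo} obtained the strength of
$\Pi^1_2\dash\na{CA_0}$ from a stronger, \emph{uniform} principle, in which
the fixed point is computed by an operation. His proof uses a
double-negation translation, and uniformity is essential to it. The
translation of an accessible part is no longer an accessible part, and
although $\MID$ says that the translated set exists, it provides no
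operation producing that set which could be used inside another inductive
definition. The strength of $\MID$ itself in the intuitionistic setting
has remained open. (See \cite[Section 8]{rathjen:survey} for an overview.)

Our aim is to show that $\MI$ can be reduced to this setting. We describe
an intuitionistic theory $\AF$, contained in both $\MI$ and
$\na{T_0} + \MID$, whose only inductive construction is the formation of
accessible parts. Its one additional principle asserts that there are pairs
of sets each of which is the accessible part of a relation defined
positively from the other. We prove that $\AF$ and $\MI$ have the same
$\Pi_2$ theorems, and prove the same primitive recursive trees to be
well-founded. This determines the strength of $\AF$ exactly. It gives a
lower bound for Feferman's problem, but it does not settle that problem,
since the upper bound supplied by the classical results is larger.

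The proof uses no ordinal notations. From a tree $S$ we construct a tree
$S^+$ whose paths, classically, yield a path through $S$ together with an
ordinal that reflects $\Sigma^1_1$ statements about it. The reflecting
ordinal is assembled from the finite stages of the attempts to build it. We
then show intuitionistically that if $S^+$ is well-founded, so is $S$. The
definition of $S^+$ is circular, and the main point is that the
well-foundedness of $S^+$ can be used to show that the circularity is
harmless.

Several ingredients are borrowed. Using the refutation of one alternative
to justify the other is the idea behind Buchholz's $\Omega$-rule
\cite{bfps}, and forcing with a nonstandard reading of falsity goes back to
the same work; see also \cite{avigad:00,coquand:hofmann}. That monotone
operators can simulate nonmonotone recursions is due to Grilliot
\cite{grilliot} and to Harrington and Kechris \cite{harrington:kechris},
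and is the basis of the classical analysis of $\MID$. Alternating fixed
points come from logic programming \cite{van:gelder}. The set $W$ of
Section~\ref{tree:section} plays a role like that of Buchholz's
distinguished sets \cite{buchholz:75}.

Section~\ref{background:section} describes the theories and states the
results. The reduction then has three components. In
Section~\ref{embedding:section} we derive $\MI$ from a reflection
principle. In Section~\ref{tree:section} we construct $S^+$. In
Section~\ref{paths:section} we show how to turn a classical proof that a
tree has no path into an intuitionistic proof that it is well-founded.
Section~\ref{iterating:section} iterates the construction and completes
the proof.


\section{Background}
\label{background:section}

We use the language of second-order arithmetic, with a symbol for each
primitive recursive function, and refer to Simpson \cite{simpson} for the
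classical theories $\ACA$ and $\Pi^1_1\dash\na{CA_0}$. Functions and
relations are coded by sets. Finite sequences and tuples are coded by
numbers, in such a way that a code is larger than its components. We write
$|s|$ for the length of $s$, and $s \res n$ for the first $n$ values of a
sequence or function. Unless we say otherwise, formulas may contain
parameters of both sorts.

The classical theory $\MI$ extends $\ACA$ by the following schema. Let
$\ph(n,X)$ be a $\Sigma^1_1$ formula, and write $n \in \Gamma(X)$ for
$\ph(n,X)$. If $\Gamma$ is monotone, then there is a prewellordering
$\preceq$ of a set $I$ such that $\Gamma(I) \subseteq I$ and
\[
I_{\preceq n} = \Gamma(I_{\prec n}) \cup I_{\prec n}
\]
for every $n \in I$, where the subscripts denote initial segments. By
transfinite induction, $I$ is contained in every set closed under $\Gamma$.
Taking $\Gamma$ to be constant shows that $\MI$ includes
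$\Pi^1_1\dash\na{CA_0}$.

\begin{theorem}[Tanaka \cite{tanaka:91}]
\label{tanaka:thm}
Over $\ACA$, the theory $\MI$ is equivalent to the determinacy of all
$\Sigma^0_2$ games on the natural numbers.
\end{theorem}

The theory $\AF$ is based on intuitionistic logic, and membership in a set
is not assumed to be decidable. Its basic axioms are the axioms for the
primitive recursive functions, arithmetic comprehension, and induction for
sets. Say that $a$ is \emph{accessible} for a relation $\prec$ if $a$
belongs to every progressive set. An arithmetic formula is \emph{strictly
positive} in $X$ if $X$ never occurs to the left of an implication, with
negation counted as an implication. The two remaining axioms of $\AF$ are
these:
\begin{enumerate}
\item For every relation $\prec$, the accessible elements form a set,
  $\Acc(\prec)$.
\item Let $\rho(b,a,X)$ be arithmetic and strictly positive in $X$, and put
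  \[
  G(X) = \Acc(\{ (b,a) \st \rho(b,a,X) \}).
  \]
  Then there are sets $X_0$ and $X_1$ with $X_0 = G(X_1)$ and
  $X_1 = G(X_0)$.
\end{enumerate}
The operator $G$ reverses inclusions, so $G \circ G$ is monotone. The
second axiom says that $G \circ G$ has a fixed point. We do not require it
to be the least one.

The set $\Acc(\prec)$ is progressive, and it contains the predecessors of
its elements. A \emph{tree} is a set of finite sequences that contains the
empty sequence and is closed under initial segments. For a tree $S$, put
$t \prec s$ when $t$ is in $S$ and extends $s$ by one term. We call $S$
\emph{well-founded} if the empty sequence is accessible for this relation.
In that case an arithmetic property of the nodes of $S$ can be proved by
\emph{induction on $S$}, in which one assumes the property for all proper
extensions of a node. A \emph{path} through $S$ is a function $z$ such that
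$z \res n \in S$ for every $n$. Classically, $\ACA$ proves that a tree is
well-founded if and only if it has no path.

Let $\Tr$ denote intuitionistic $\na{T_0}$ with the induction principles
for the natural numbers and for accessible parts restricted to classes
\cite{feferman:79}. The following is verified in the Appendix.

\begin{proposition}
\label{inclusion:prop}
Every theorem of $\AF$ is provable in $\MI$, and also in $\Tr + \MID$, with
set variables ranging over classes of natural numbers.
\end{proposition}

Our main result goes in the other direction.

\begin{theorem}
\label{main:thm}
Let $S$ be a primitive recursive tree. If $\MI$ proves that $S$ has no
path, then $\AF$ proves that $S$ is well-founded.
\end{theorem}

To a $\Pi_2$ sentence $\forall x \, \exists y \, R(x,y)$, with $R$ primitive
recursive, assign the tree whose nonempty nodes consist of a number $x$
followed by $n$ zeros, where $R(x,y)$ fails for all $y < n$. The sentence
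implies that this tree has no path. Conversely, if the tree is
well-founded, induction on it shows that $\exists y \, R(x,y)$ holds for
every node beginning with $x$: either $R(x,n)$ holds, or the node can be
extended. Together with Theorem~\ref{tanaka:thm} and
Proposition~\ref{inclusion:prop}, this gives:

\begin{theorem}
\label{pi:two:thm}
The following theories have the same $\Pi_2$ consequences, and prove the
well-foundedness of the same primitive recursive trees:
\begin{enumerate}
\item $\ACA$ with $\Sigma^0_2$ determinacy
\item $\MI$
\item $\AF$
\end{enumerate}
All these statements are provable in $\Tr + \MID$.
\end{theorem}


\section{Embedding $\MI$ in $\SR$}
\label{embedding:section}

In this section we reason classically. We introduce an intermediate theory
$\SR$, which asserts the existence of well-founded relations that reflect
$\Sigma^1_1$ properties, and show that it includes $\MI$.

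Let $\theta(e,s,t)$ be the primitive recursive relation which says that the
$e$th oracle machine, run with the finite oracles $s$ and $t$, has not
halted after $|s|$ steps. (A machine that asks for an unavailable value
does not halt.) A function $f$ is an \emph{$e$-witness over $z$} if
$\theta(e, f \res m, z \res m)$ holds for every $m$. Fix a primitive
recursive bijection $\pi$ from $\N^2$ to $\N$, and associate to $f$ the
relation
\[
R_f = \{ (i,j) \st f(\pi(i,j)) \mbox{ is odd} \}.
\]
Suppose $\psi(n,R,z)$ is a $\Sigma^1_1$ formula whose only free
second-order variables are the binary relation $R$ and the function $z$. By
the normal form theorem \cite[Lemma V.1.4]{simpson}, there is a primitive
recursive function $e(n)$ for which $\ACA$ proves
\begin{equation}
\label{normal:eq}
\psi(n,R,z) \leftrightarrow
\mbox{$R = R_f$ for some $e(n)$-witness $f$ over $z$.}
\end{equation}
Here the parities of the values of $f$ record $R$, and their quotients by
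$2$ record the function provided by the normal form.

A \emph{ranking} of a relation $R$ on $\N$ in a structure $(D,<)$ is a
function $r$ from $\N$ to $D$ such that $(i,j) \in R$ implies
$r(i) < r(j)$. Let $D + 1$ be the result of adding a new element $\infty$
above all the elements of $D$. A \emph{reflecting system over $z$} consists
of a well-founded relation $(D,<)$, a set $E$, and a sequence
$(f_e,r_e)_{e \in E}$, such that:
\begin{enumerate}
\item[(a)] for $e \in E$, $f_e$ is an $e$-witness over $z$, and $r_e$ is a
  ranking of $R_{f_e}$ in $D$;
\item[(b)] for $e \notin E$, there is no $e$-witness $f$ over $z$ such that
  $R_f$ has a ranking in $D + 1$.
\end{enumerate}
Being a reflecting system is a $\Pi^1_1$ property. Let $\SR$ be $\ACA$
together with the axiom that there is a reflecting system over every
function.

\begin{lemma}
\label{comprehension:lemma}
Let $\psi(n,z)$ be a $\Sigma^1_1$ formula with no second-order parameters
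other than $z$. Then $\ACA$ proves that, given a reflecting system over
$z$, the set $\{ n \st \psi(n,z) \}$ exists and is recursive in $E$. In
particular, $\SR$ includes $\Pi^1_1\dash\na{CA_0}$.
\end{lemma}

\begin{proof}
  Apply \eqref{normal:eq} to the formula ``$R$ is empty and $\psi(n,z)$.''
  The empty relation has a ranking in $D+1$, so $\psi(n,z)$ holds if and
  only if $e(n)$ is in $E$.
\end{proof}

\begin{theorem}
\label{embedding:thm}
$\SR$ proves every axiom of $\MI$.
\end{theorem}

\begin{proof}
  By Lemma~\ref{comprehension:lemma} we have $\Pi^1_1$ comprehension, and
  hence $\Sigma^1_1$ choice. Let $\Gamma$ be a monotone $\Sigma^1_1$
  operator, with parameters coded by $z$. Given a relation $R$ on a set,
  call a family $(H_a)$ indexed by that set an \emph{approximation along
  $R$} if
  \[
  H_a \subseteq \Gamma\Bigl(\bigcup_{(b,a) \in R} H_b\Bigr)
  \]
  for every $a$. By $\Sigma^1_1$ choice this is a $\Sigma^1_1$ condition, so
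  the union $(I^R_a)$ of all approximations along $R$ exists. By
  monotonicity it is itself an approximation, and so is the larger family
  obtained by substituting it in the right-hand side above. Hence
  $(I^R_a)$ satisfies the inclusion with equality. If $r$ is a homomorphism
  from $R$ to $R'$, then $H_c = \bigcup_{r(a) = c} I^R_a$ defines an
  approximation along $R'$, and so
  \begin{equation}
  \label{push:eq}
  I^R_a \subseteq I^{R'}_{r(a)}.
  \end{equation}

  Take a reflecting system over $z$, and let
  $I = \bigcup_{a \in D} I^<_a$. We claim that $\Gamma(I) \subseteq I$. Apply
  \eqref{normal:eq} to the formula ``$n \in I^R_a$ for some $a$,'' and
  suppose $n \in \Gamma(I)$. Extending $(I^<_a)$ by the value $\Gamma(I)$ at
  $\infty$ gives an approximation along $D+1$. Choose a surjection $r$ from
  $\N$ to $D+1$, and let $R = \{ (i,j) \st r(i) < r(j) \}$. Composing the
  approximation with $r$ shows that $n \in I^R_a$ for some $a$. So there is
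  an $e(n)$-witness $f$ with $R_f = R$, and $r$ ranks $R_f$ in $D+1$. By
  (b), $e(n)$ is in $E$. By (a), \eqref{normal:eq}, and \eqref{push:eq}, $n$
  is in $I$.

  It remains to define the prewellordering. Let $L$ be the Kleene--Brouwer
  ordering of the tree of finite descending sequences in $(D,<)$. This is a
  well-ordering, and sending $a$ to the $L$-least sequence ending in $a$
  defines a homomorphism from $D$ to $L$. Write $J_c$ for $I^L_c$, and
  $J_{<c}$ for the union of the earlier sets, so that
  $J_c = \Gamma(J_{<c})$. These sets increase with $c$. Transfinite
  induction shows that each is contained in $I$, and by \eqref{push:eq}
  their union is $I$. Order the elements of $I$ by the least $c$ for which
  they belong to $J_c$. If $n$ first appears in $J_c$, then
  $I_{\prec n} = J_{<c}$ and $I_{\preceq n} = J_c$, as required.
\end{proof}


\section{A transformation of trees}
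\label{tree:section}

Throughout this section we argue in $\AF$, and fix a tree $S$. We will
define a tree $S^+$, and prove:

\begin{theorem}
\label{tree:thm}
If $S^+$ is well-founded, then so is $S$.
\end{theorem}

A path through $S^+$ will build a path $z$ through $S$ while deciding, for
one index $e$ after another, whether to put $e$ in $E$. A finite stage $p$
of this process will also serve as a name for an ordinal. This ordinal lies
above everything that is produced after a negative decision at $p$, and it
bounds the ranks of the witness that is supplied after a positive decision.
A negative decision has to be backed by a proof that the positive one leads
nowhere.

We begin with some primitive recursive notions. A \emph{name} is a finite
sequence
\[
p = \langle (\eps_0,x_0), \ldots, (\eps_{n-1},x_{n-1}) \rangle,
\]
where each $\eps_i$ is $-1$ or $+1$, and each $x_i$ is a number. We call
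$i < n$ a \emph{negative} or \emph{positive step} of $p$ accordingly. Put
$\eps_i(p) = \eps_i$ for $i < n$, and $\eps_n(p) = 0$. Define
$q \sqsubset p$ to mean that for some $i \leq \min(|p|,|q|)$,
\[
q \res i = p \res i \quad \mbox{and} \quad \eps_i(q) < \eps_i(p).
\]
This relation is transitive: if $i$ witnesses $q \sqsubset p$ and $j$
witnesses $p \sqsubset p'$, then $\min(i,j)$ witnesses $q \sqsubset p'$. We
write $q \sqsubseteq p$ for ``$q \sqsubset p$ or $q = p$.'' Note that
\begin{equation}
\label{order:eq}
p \sqsubset p \res i \mbox{ for negative steps $i$,} \qquad
p \res i \sqsubset p \mbox{ for positive steps $i$.}
\end{equation}
Let $\infty$ be a number that is not a name, and extend $\sqsubset$ by
placing $\infty$ above every name.

A \emph{state of length $n$} consists of a sequence $t$ of length $n$, its
\emph{base}, and a finite list of \emph{entries} $(e,c,s,r)$. In each
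entry, the \emph{index} $e$ is a number, the \emph{bound} $c$ is a name, and
$s$ and $r$ are sequences of length $n$ such that:
\begin{itemize}
\item $\theta(e, s \res m, t \res m)$ holds for every $m \leq n$;
\item each $r(i)$ is either $\infty$ or a name $\sqsubset c$;
\item $r(i) \sqsubset r(j)$ whenever $i, j, \pi(i,j) < n$ and
  $s(\pi(i,j))$ is odd.
\end{itemize}
An entry is thus a finite part of a witness, together with a finite part of
a ranking. The \emph{ranks} of a state are the names that occur as values
$r(i)$ in its entries. A \emph{successor} of a state $x$ of length $n$ is a
state obtained from $x$ by appending one term to $t$ and to each $s$ and
$r$. A \emph{$c$-expansion} of $x$ is a state obtained from a successor of
$x$ by appending a new entry, with index $n$ and bound $c$. A \emph{claim}
is a pair $(x,c)$ consisting of a state and a name. We assume that claims
and states have different codes.

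Given a set $B$, say that a state is \emph{$B$-correct} if its base is in
$S$ and its ranks are in $B$. Define a relation $\prec_B$ by the two clauses
\begin{align*}
y \prec_B x & \quad \mbox{if $y$ is a $B$-correct successor of the state
  $x$,} \\
y \prec_B (x,c) & \quad \mbox{if $y$ is a $B$-correct $c$-expansion of
  $x$.}
\end{align*}
Let $\Rf(B) = \Acc(\prec_B)$. We think of the elements of this set as
having been refuted. For a claim $(x,c)$, this means that $x$ cannot be
continued forever alongside a new witness ranked below $c$.

\begin{lemma}
\label{local:lemma}
Suppose that $c \sqsubseteq c'$, that every bound of $x$ is
$\sqsubseteq c$, and that every $q \sqsubset c$ in $B$ is in $B'$. If
$(x,c')$ is in $\Rf(B')$, then $(x,c)$ is in $\Rf(B)$.
\end{lemma}

\begin{proof}
  Consider the states $y$ whose bounds are those of $x$, followed by $c$.
  Let $y'$ be the state obtained from $y$ by changing the last bound to
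  $c'$. All the ranks of $y$ are $\sqsubset c$, so if $y$ is $B$-correct,
  then $y'$ is $B'$-correct. The map $y \mapsto y'$ preserves successors.
  By induction on $\Rf(B')$, it follows that $y' \in \Rf(B')$ implies
  $y \in \Rf(B)$. Finally, $y \prec_B (x,c)$ implies $y' \prec_{B'} (x,c')$.
  So every predecessor of $(x,c)$ is in $\Rf(B)$.
\end{proof}

For a name $p$ of length $n$ as above, let $x(p)$ be $x_{n-1}$. If $n = 0$,
let $x(p)$ be the state with empty base and no entries. Call $p$ a
\emph{history} if $x_i$ is a successor of $x(p \res i)$ for each negative
step $i$, and a $(p \res i)$-expansion of $x(p \res i)$ for each positive
step $i$. The bounds of $x(p)$ are then the names $p \res i$, for $i$
positive. The \emph{support} of a history, $\supp(p)$, is the finite set of
bounds and ranks of $x(p)$. Supports grow when histories are extended.
Every element of $\supp(p)$ has a smaller code than $p$, and by
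\eqref{order:eq},
\begin{equation}
\label{support:eq}
q \sqsubset p \quad \mbox{for every $q \in \supp(p)$.}
\end{equation}

We now have to say which names may be used as ranks. Given a set $X$,
define $\Act(X)$ by recursion on codes. A name $p$ is in $\Act(X)$ if and
only if:
\begin{enumerate}
\item $p$ is a history, and the base of $x(p)$ is in $S$;
\item $\supp(p) \subseteq \Act(X)$;
\item $(x(p \res i), p) \in X$ for every negative step $i$ of $p$.
\end{enumerate}
Unwinding the recursion, $p \in \Act(X)$ says that (1) and (3) hold for each
member of a finite set that can be computed from $p$. This is an arithmetic
condition, strictly positive in $X$.

We would like to have a set satisfying $A = \Act(\Rf(A))$, but the
right-hand side decreases as $A$ grows. So we apply the second axiom of
$\AF$ to the relation $\prec_{\Act(X)}$, and put $A_k = \Act(X_k)$. This
gives
\begin{equation}
\label{alternate:eq}
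A_0 = \Act(\Rf(A_1)), \qquad A_1 = \Act(\Rf(A_0)).
\end{equation}
Let $A = A_0 \cup A_1$. Write $q \sqsubset_A p$ for ``$q \in A$ and
$q \sqsubset p$,'' and let
\[
W = A \cap \Acc(\sqsubset_A).
\]
Thus an element $p$ of $A$ is in $W$ if and only if every $q \sqsubset_A p$
is in $W$.

\begin{lemma}
\label{agree:lemma}
$W$ is contained in $A_0 \cap A_1$. Moreover, if $p$ is in $A$ and $i$ is a
negative step of $p$, then $(x(p \res i),p)$ is in $\Rf(W)$.
\end{lemma}

\begin{proof}
  For the first statement, use induction on $\Acc(\sqsubset_A)$. Suppose $p$
  is in $A_k$, and every $q \sqsubset_A p$ is in $A_0 \cap A_1$. The support
  of $p$ is contained in $A_k$, and hence, by \eqref{support:eq}, in
  $A_{1-k}$. For each negative step $i$, the claim $(x(p \res i),p)$ is in
  $\Rf(A_{1-k})$. By Lemma~\ref{local:lemma}, with $c = c' = p$, it is in
  $\Rf(A_k)$. So $p$ is in $A_{1-k}$, by \eqref{alternate:eq}.

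  For the second statement, suppose $p$ is in $A_k$, and apply
  Lemma~\ref{local:lemma} with $c = c' = p$, $B = W$, and $B' = A_{1-k}$.
\end{proof}

We can now define $S^+$. Its nodes are the pairs $(p,\bar c)$, where
$\bar c = \langle c_0, \ldots, c_{|p|-1} \rangle$ is a sequence of names,
such that:
\begin{enumerate}
\item[(S1)] $p$ is a history, the base of $x(p)$ is in $S$, and
  $\supp(p) \subseteq W$;
\item[(S2)] for every negative step $i$ of $p$, the claim
  $(x(p \res i),c_i)$ is in $\Rf(W)$, and every element of $\supp(p)$ is
  $\sqsubset c_i$.
\end{enumerate}
We identify a pair of sequences of the same length with a sequence of
pairs. The conditions are inherited by initial segments, so $S^+$ is a tree.

The well-foundedness of $S^+$ will be used twice. The first use removes the
ambiguity in \eqref{alternate:eq}.

\begin{lemma}
\label{total:lemma}
If $S^+$ is well-founded, then $W = \Act(\Rf(W))$.
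\end{lemma}

\begin{proof}
  By Lemma~\ref{agree:lemma} and \eqref{alternate:eq}, it is enough to show
  $A \subseteq W$. Call a node $(p,\bar c)$ of $S^+$ \emph{low} if
  $p \sqsubseteq c_i$ for every $i < |p|$. We show by induction on $S^+$
  that if $(p,\bar c)$ is low and $p$ is in $A$, then $p$ is in $W$.

  Given such a node, we need to show that every $q \sqsubset_A p$ is in $W$.
  Use a secondary induction on the code of $q$. The elements of $\supp(q)$
  are in $A$, are $\sqsubset p$, and have smaller codes, so
  $\supp(q) \subseteq W$. Let $i$ witness $q \sqsubset p$. Then $\eps_i(p)$ is
  either $+1$ or $0$.

  If $\eps_i(p) = +1$, then $q \sqsubseteq p \res i$. The name $p \res i$ is
  in $\supp(p)$, and so in $W$. Hence $q$ is in $W$.

  If $\eps_i(p) = 0$, then $q$ properly extends $p$. Extend $\bar c$ to a
  sequence $\bar d$ of length $|q|$ by appending copies of $q$. Then
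  $q \sqsubseteq d_j$ for every $j$, so by \eqref{support:eq} every element
  of $\supp(q)$ is $\sqsubset d_j$. If $j$ is a negative step of $q$, then
  $(x(q \res j),d_j)$ is in $\Rf(W)$: this follows from (S2) for
  $(p,\bar c)$ when $j < |p|$, and from Lemma~\ref{agree:lemma} otherwise.
  Condition (S1) holds because $q \in A$ and $\supp(q) \subseteq W$. Thus
  $(q,\bar d)$ is a low node properly extending $(p,\bar c)$. By the main
  inductive hypothesis, $q$ is in $W$. This completes the induction.

  Now let $p$ be any element of $A$. By induction on codes, we may assume
  $\supp(p) \subseteq W$. By Lemma~\ref{agree:lemma} and \eqref{support:eq},
  $(p, \langle p, \ldots, p \rangle)$ is a low node. So $p$ is in $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tree:thm}]
  Call $p$ \emph{good} if $(p,\bar c)$ is in $S^+$, where $c_i = p \res i$
  for every $i < |p|$. By \eqref{order:eq} and \eqref{support:eq}, the last
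  requirement in (S2) is automatic for this choice. So $p$ is good if and
  only if it satisfies (S1), and $(x(p \res i), p \res i)$ is in $\Rf(W)$ for
  each negative step $i$.

  Every good $p$ is in $W$. Indeed, if $i$ is a negative step, then
  $p \sqsubset p \res i$, and the bounds of $x(p \res i)$ are $\sqsubset p$.
  So Lemma~\ref{local:lemma} shows that $(x(p \res i),p)$ is in $\Rf(W)$.
  Hence $p$ is in $\Act(\Rf(W))$, which is $W$ by Lemma~\ref{total:lemma}.

  We show by induction on $S^+$ that $x(p)$ is in $\Rf(W)$ for every good
  $p$. First, let $y$ be a $W$-correct $p$-expansion of $x(p)$. Since $p$ is
  in $W$, appending $(+1,y)$ to $p$ gives a good history. By the inductive
  hypothesis, $y$ is in $\Rf(W)$. As $y$ was arbitrary, the claim $(x(p),p)$
  is in $\Rf(W)$.

  This claim is what is needed to take a negative step. Let $y$ be a
  $W$-correct successor of $x(p)$. Appending $(-1,y)$ to $p$ now gives a good
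  history, so $y$ is in $\Rf(W)$. Hence $x(p)$ is in $\Rf(W)$, as required.

  The empty history is good, so the state with empty base and no entries is
  in $\Rf(W)$. The $W$-correct states without entries, under the successor
  relation, form a copy of $S$. So $S$ is well-founded.
\end{proof}


\section{Interpreting classical reasoning about paths}
\label{paths:section}

To apply Theorem~\ref{tree:thm}, we need a way of obtaining
well-foundedness in $\AF$ from a classical argument. The trees involved are
not decidable, so the classical argument must be restricted to properties
that survive the translation.

Call a formula \emph{positive existential} if it is built from equations
and formulas $t \in X$ using conjunction, disjunction, existential number
quantifiers, and bounded universal quantifiers. Primitive recursive
relations and their complements are expressed by equations. An
\emph{absolute hypothesis} is a finite conjunction of formulas of the
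following two kinds:
\begin{itemize}
\item $\forall \bar x \, (\ph \to \psi)$, where $\ph$ and $\psi$ are
  positive existential;
\item ``every element of $X$ is accessible for $R$,'' where $X$ and $R$ are
  set variables.
\end{itemize}
The next theorem is a version of the forcing arguments in
\cite{avigad:00,bfps,coquand:hofmann}.

\begin{theorem}
\label{path:thm}
Let $\Delta$ be an absolute hypothesis, and let $S$ be a set variable, which
may occur in $\Delta$. Suppose $\ACA$ proves that $\Delta$ implies that
there is no path through $S$. Then $\AF$ proves that if $\Delta$ holds and
$S$ is a tree, then $S$ is well-founded.
\end{theorem}

\begin{proof}
  Treat $S$ and the set variables of $\Delta$ as predicate symbols, and add a
  predicate $Z$ for the initial segments of a path. Consider classical
  first-order arithmetic in this language, with induction for all formulas
  and the following further axioms:
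  \begin{enumerate}
  \item the conjuncts of $\Delta$ of the first kind;
  \item for each conjunct of the second kind, the schema
    \[
    \forall a \, (\forall b \, (R(b,a) \to \ph(b)) \to \ph(a)) \to
    \forall a \, (X(a) \to \ph(a));
    \]
  \item every element of $Z$ is a sequence in $S$, and any two are
    comparable;
  \item $Z$ contains a sequence of each length.
  \end{enumerate}
  This theory is inconsistent. Otherwise the definable subsets of one of its
  models would give a model of $\ACA + \Delta$ with a path through $S$. So
  $\bot$ is derivable in minimal logic from the G\"odel--Gentzen translations
  $\ph^N$ of finitely many of the axioms.

  Argue in $\AF$, assuming $\Delta$. Define a Kripke model of minimal logic
  whose worlds are the nodes of $S$, ordered by extension, with constant
  domain $\N$. Let $s \Vdash Z(u)$ mean that $u$ is an initial segment of
  $s$, and let $s \Vdash \bot$ mean that $s$ is accessible in $S$. All other
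  atomic formulas are forced when they are true. These clauses are preserved
  under extension, and the clauses for compound formulas are the usual ones.
  For each $\ph$, the statement $s \Vdash \ph$ is arithmetic in the
  parameters and the accessible part of $S$. It suffices to show that the
  translated axioms are forced, since the empty sequence then forces $\bot$.

  Every instance of induction is forced at $s$, by induction on the set of
  $n$ such that $s \Vdash \ph(n)$. For positive existential $\ph$, the
  equivalence $\ph^N \leftrightarrow \lnot\lnot\ph$ is forced. This is proved
  by induction on $\ph$, using induction on the bound in the case of a bounded
  quantifier. The basic axioms of arithmetic and the axioms in (1) and (3)
  are forced as they stand, and hence so are their translations.

  Since $\lnot\lnot\ph^N \to \ph^N$ holds in minimal logic, the translation
  of an instance of (2) is equivalent to the instance for $\ph^N$. If $s$
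  forces its antecedent, then the set $\{ a \st s \Vdash \ph^N(a) \}$ is
  progressive for $R$. By $\Delta$ this set contains $X$, so $s$ forces the
  conclusion.

  For (4), suppose $s$ forces $\lnot \exists u \, (|u| = n \land Z(u))$. Then
  every extension of $s$ in $S$ of length at least $n$ forces $\bot$, that is,
  is accessible. By downward induction on the length, $s$ is accessible. So
  $s$ forces $\bot$, as required.
\end{proof}


\section{Iterating the construction}
\label{iterating:section}

We now check that a path through $S^+$ provides a reflecting system, using
only absolute hypotheses. Let $\Delta(S,S^+,W,X,R,R')$ be the conjunction of
the following, in which all six arguments are set variables:
\begin{itemize}
\item every element of $S^+$ is a pair $(p,\bar c)$ satisfying (S1) and
  (S2), with $X$ in place of $\Rf(W)$;
\item $y \prec_W v$ implies $(y,v) \in R$, and every element of $X$ is
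  accessible for $R$;
\item if $q \in W$ and $q \sqsubset p$ then $(q,p) \in R'$, and every
  element of $W$ is accessible for $R'$.
\end{itemize}
The formula $y \prec_W v$ is positive existential in $S$ and $W$. Conditions
(S1) and (S2), with this replacement, are positive existential in $S$, $W$,
and $X$. So $\Delta$ is an absolute hypothesis. The theory $\AF$ proves that
it holds of the sets constructed in Section~\ref{tree:section}, with
$X = \Rf(W)$, and with $\prec_W$ and $\sqsubset_A$ for $R$ and $R'$.

\begin{lemma}
\label{system:lemma}
$\ACA$ proves that if $\Delta(S,S^+,W,X,R,R')$ holds, then every path through
$S^+$ computes a path $z$ through $S$ and a reflecting system over $z$.
\end{lemma}

\begin{proof}
  A path through $S^+$ gives histories $p_0, p_1, \ldots$, each extending the
  previous one by a single step, and names $c_0, c_1, \ldots$. The bases of
  the states $x(p_n)$ form a path $z$ through $S$. Let
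  \[
  D = \{ (n,q) \st q \in \supp(p_n) \},
  \]
  and put $(n,q) < (n',q')$ when $q \sqsubset q'$. The first coordinate
  serves only to make $D$ computable from the path. All the supports are
  contained in $W$, so the last clause of $\Delta$ implies that $(D,<)$ is
  well-founded.

  Let $E$ be the set of positive steps. For $e \in E$, the entries with index
  $e$ combine to give an $e$-witness $f_e$ over $z$ and a function $r$ such
  that $(i,j) \in R_{f_e}$ implies $r(i) \sqsubset r(j)$. Each value of $r$ is
  $\infty$ or a name $\sqsubset p_e$, so replacing $\infty$ by $p_e$ preserves
  the implication. After this replacement, $r(i)$ is in $\supp(p_n)$ for
  $n = \max(e,i)+1$. Letting $r_e(i) = (n,r(i))$ gives a ranking in $D$. This
  verifies (a).

  For (b), suppose that $e$ is a negative step, that $f$ is an $e$-witness
  over $z$, and that $R_f$ has a ranking in $D+1$. Dropping first coordinates
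  gives a function $r$, each of whose values is $\infty$ or lies in some
  $\supp(p_n)$, such that $(i,j) \in R_f$ implies $r(i) \sqsubset r(j)$.
  Supports grow along the path, so by (S1) and (S2), all the values of $r$
  other than $\infty$ are in $W$ and are $\sqsubset c_e$. For $m > e$, let
  $y_m$ be obtained from $x(p_m)$ by deleting the entries with index greater
  than $e$, and appending
  \[
  (e, c_e, f \res m, r \res m).
  \]
  Each $y_m$ is a $W$-correct state. The state $y_{e+1}$ is a $c_e$-expansion
  of $x(p_e)$, and $y_{m+1}$ is a successor of $y_m$. So there is an infinite
  $R$-descending sequence beginning with $(x(p_e),c_e)$. But this claim is in
  $X$, and is therefore accessible for $R$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:thm}]
  Suppose $\MI$ proves that the primitive recursive tree $S$ has no path. For
  each $k$, let $\Delta_k$ be the absolute hypothesis
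  \[
  S_0 \subseteq S \; \land \;
  \bigwedge_{j<k} \Delta(S_j,S_{j+1},W_j,X_j,R_j,R'_j).
  \]
  We claim that for some $k$, $\ACA$ proves that $\Delta_k$ implies that
  there is no path through $S_k$.

  Suppose not. Then for each $k$ there is a model of $\ACA + \Delta_k$ with a
  path through $S_k$, and we can apply Lemma~\ref{system:lemma} $k$ times in
  it. By compactness, there is a model $M$ of $\ACA$ containing $z_j$ and
  $Y_j$, for every standard $j$, such that the following hold in $M$:
  \begin{itemize}
  \item $z_0$ is a path through $S$;
  \item $Y_j$ is a reflecting system over $z_j$;
  \item $z_j$ and $Y_j$ are recursive in $z_{j+1}$.
  \end{itemize}
  Let $M'$ have the same numbers as $M$, and the sets that $M$ takes to be
  recursive in some $z_j$. By Lemma~\ref{comprehension:lemma}, the Turing jump
  of $z_j$ is recursive in $z_{j+1}$, so $M'$ is a model of $\ACA$. Since
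  $\Pi^1_1$ statements pass from $M$ to $M'$, each $Y_j$ is a reflecting
  system over $z_j$ in $M'$.

  If $z$ is recursive in $z_j$, there is a recursive map $e \mapsto e^*$ such
  that the $e$-witnesses over $z$ are the $e^*$-witnesses over $z_j$.
  Reindexing $Y_j$ along this map gives a reflecting system over $z$. So $M'$
  satisfies $\SR$, and by Theorem~\ref{embedding:thm} it satisfies $\MI$. But
  $M'$ contains a path through $S$. This contradiction proves the claim.

  Fix such a $k$, and argue in $\AF$. Let $S_0 = S$, and let
  $S_{j+1} = S_j^+$ for $j < k$. These trees satisfy $\Delta_k$, together with
  the auxiliary sets from their construction. By Theorem~\ref{path:thm},
  $S_k$ is well-founded. By $k$ applications of Theorem~\ref{tree:thm}, so
  is $S$.
\end{proof}


\section*{Appendix: obtaining alternating fixed points}

Here we prove Proposition~\ref{inclusion:prop}. Let $\rho$ and $G$ be as in
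the second axiom of $\AF$.

\begin{proof}[Proof for $\MI$]
  Accessible parts exist by $\Pi^1_1$ comprehension, so only the second axiom
  needs attention. Define
  \[
  \Gamma(X) = \{ a \st \forall b \, (\rho(b,a,G(X)) \to b \in X) \}.
  \]
  Since $G$ reverses inclusions and $\rho$ is positive, $\Gamma$ is monotone.
  It is also $\Sigma^1_1$. Indeed, $a$ is in $\Gamma(X)$ if and only if there
  is a set $Y$, progressive for the relation $\rho(\cdot,\cdot,X)$, such that
  $\forall b \, (\rho(b,a,Y) \to b \in X)$.

  Let $I$ be the least set closed under $\Gamma$, and let $J = G(G(I))$.
  Closure says that $I$ is progressive for $\rho(\cdot,\cdot,G(I))$, so
  $J \subseteq I$. Hence $G(I) \subseteq G(J)$, and
  \[
  \Gamma(J) \subseteq
  \{ a \st \forall b \, (\rho(b,a,G(I)) \to b \in J) \} \subseteq J.
  \]
  So $I = J$, and we can take $X_0 = I$ and $X_1 = G(I)$.
\end{proof}

For the second half, we recall the relevant axioms of $\Tr + \MID$
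\cite{feferman:79,feferman:82}. The natural numbers form a class $N$, which
satisfies induction for classes. Each formula without class quantifiers, in
which class variables occur only to the right of $\in$, defines a class, and
this class is obtained from the parameters by an operation. There is an
operation $\mathbf{i}$ such that $\mathbf{i}(A,R)$ is the accessible part of
the relation $R$ on the class $A$, with induction for classes. Finally,
$\MID$ says that if an operation $f$ takes classes to classes and preserves
inclusion, then there is a class $X$ that is least, with respect to
inclusion, among the classes satisfying $fX \subseteq X$.

\begin{proof}[Proof for $\Tr + \MID$]
  The basic axioms of $\AF$ and the existence of accessible parts follow at
  once. By combinatory completeness, there is an operation $g$ such that for
  every class $X$,
  \[
  gX = \mathbf{i}(N, \{ (b,a) \in N \times N \st \rho(b,a,X) \}).
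  \]
  It reverses inclusions, so $f = g \circ g$ preserves them. Let $X$ be given
  by $\MID$. From $fX \subseteq X$ we get $f(fX) \subseteq fX$, and so
  $X \subseteq fX$. Thus $X_0 = X$ and $X_1 = gX$ satisfy the second axiom.
\end{proof}


\end{document}
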